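\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem*{newclaim}{Claim}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Aut}{\operatorname{Aut}}
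\newcommand{\rL}{\mathord{\text{\rm L}}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\III}{{\rm III}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tdiss}{t_{\rm diss}}

\begin{document}

\title[The Gaussian phase transition for arbitrary cocycles]{The Gaussian phase transition for arbitrary cocycles of groups with positive first $\rL^2$-Betti number and of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arano, Isono and Marrakchi attached to an affine isometric action $\alpha$ on a Hilbert space a family $\widehat{\alpha}^t$ of nonsingular Gaussian actions, and located its phase transition when $\alpha$ comes from an action on a tree. We determine the phase transition, critical value included, for \emph{every} affine isometric action of a countable group which has positive first $\rL^2$-Betti number or is acylindrically hyperbolic. The action $\widehat{\alpha}^t$ is dissipative for $t \geq 2\sqrt{2\delta(\alpha)}$, where $\delta(\alpha)$ is the Poincar\'e exponent, and it is recurrent and nonamenable for smaller $t$. Nothing is assumed about the representation or the cocycle. When a tensor power of the representation is weakly contained in the regular one, $\widehat{\alpha}^t$ is strongly ergodic on the whole recurrent range.
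\end{abstract}

\maketitle

\section{Introduction and main results}

An affine isometric action $\alpha$ of a countable group $\Gamma$ on a real Hilbert space $\cH$ is given by an orthogonal representation $\pi=\alpha^0$ and a $1$-cocycle $c$, through the formula $\alpha_g(\xi)=\pi(g)\xi+c(g)$. Arano, Isono and Marrakchi \cite{AIM} showed that for each $t>0$, the maps $\xi \mapsto \pi(g)\xi+tc(g)$ induce a nonsingular action $\widehat{\alpha}^t$ on the Gaussian probability space of $\cH$. These actions are recurrent below a threshold $\tdiss(\alpha)$ and dissipative above it. In terms of the \emph{Poincar\'e exponent}
$$\delta(\alpha)=\inf\Big\{ s>0 \;\Big|\; \sum_{g \in \Gamma} e^{-s\|c(g)\|^2}<+\infty \Big\} \in [0,+\infty],$$
they proved that $\sqrt{2\delta(\alpha)} \leq \tdiss(\alpha) \leq 2\sqrt{2\delta(\alpha)}$.

Their main theorem \cite[Theorem A]{AIM} is much more precise in one situation. There $\Gamma$ is a nonelementary discrete group of automorphisms of a locally finite tree, and $\|c(g)\|^2$ is the distance by which $g$ moves a base vertex. Then $\tdiss(\alpha)=2\sqrt{2\delta(\alpha)}$, the action is ergodic of type $\III_1$ below this value, and it is strongly ergodic for small $t$. The critical value itself is settled in \cite{AIM} only for a free group acting on its Cayley tree. The proof uses the fact that the Gaussian process is a random walk indexed by the tree, so that the results of Lyons and Pemantle \cite{LP92} apply.

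Later, Marrakchi and Vaes \cite{MV} studied the Krieger type for general $\alpha$ and treated the question of nonamenability for trees. For other proper metric spaces of negative type, their Theorem D places the threshold only within the interval above. Berendschot \cite{Be} computed the corresponding threshold for generalized Bernoulli actions built from trees. This leaves the following problem.

\begin{question}
Does the phase diagram of \cite[Theorem A]{AIM} survive when the cocycle has no geometric origin, and what happens at the critical value?
\end{question}

We show that for two large classes of groups, the answer does not depend on the cocycle at all.

\begin{letterthm}\label{main}
Let $\Gamma$ be a countable group which satisfies $\beta_1^{(2)}(\Gamma)>0$ or is acylindrically hyperbolic. Let $\alpha : \Gamma \curvearrowright \cH$ be any affine isometric action and put $\delta=\delta(\alpha)$. Then for $t>0$, we have:
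\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l}
Value of $t$ & Behaviour of $\widehat{\alpha}^t$ \\
\hline
$t<2\sqrt{2\delta}$ & Recurrent and nonamenable. \\
$t=2\sqrt{2\delta}$ & Dissipative. \\
$t>2\sqrt{2\delta}$ & Dissipative.
\end{tabular}
\end{center}
Suppose moreover that some tensor power of $\alpha^0$ is weakly contained in the regular representation. Then for every $0<t<2\sqrt{2\delta}$:
\begin{enumerate}[\rm (i)]
\item $\widehat{\alpha}^t$ is strongly ergodic.
\item If $\alpha^0$ is mixing and $\alpha$ has no fixed point, $\widehat{\alpha}^t$ is of type $\III_1$.
\end{enumerate}
\end{letterthm}

The last line of the table is the general upper bound of \cite{AIM}, and (ii) follows from (i) and \cite{MV}. Since dissipative actions are amenable, there is a single transition, for amenability as well as for recurrence.

\begin{example}
A nonelementary discrete subgroup of $\Aut(T)$, where $T$ is a locally finite tree, is acylindrically hyperbolic by \cite[Theorem 1.2]{Os16}. The linear part of the action considered in \cite[Theorem A]{AIM} is contained in a multiple of the regular representation, because edge stabilizers are finite. So that action is dissipative at the critical value, and it is strongly ergodic of type $\III_1$ at every smaller value.
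\end{example}

\begin{example}
Theorem \ref{main} assumes no relation between $c$ and a hyperbolic metric, and the group need not have a useful action on a hyperbolic space.
\begin{enumerate}[\rm (i)]
\item It applies to the action of $\F_d$ defined by any $d \geq 2$ affine isometries of $\cH$.
\item It applies to a noncyclic, directly indecomposable right-angled Artin group (see \cite[Section 8]{Os16}) acting on the hyperplanes of its cube complex. Here $\|c(g)\|^2$ is the word length, which is in general not hyperbolic, and $\delta$ is the exponential growth rate.
\item It applies to all affine isometric actions of Osin's torsion groups with $\beta_1^{(2)}>0$ \cite{Os09}. These groups have no loxodromic element in any action on a hyperbolic space.
\end{enumerate}
\end{example}

The proof uses only one combinatorial property of $\Gamma$, which we call \emph{branching} (Definition \ref{branching}). It generalizes the fact that a subtree with $N$ leaves has at most $N$ branch points.

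\begin{letterthm}\label{classes}
Countable groups with $\beta_1^{(2)}>0$ and countable acylindrically hyperbolic groups are branching. The conclusions of Theorem \ref{main} hold for every branching group.
\end{letterthm}

Counting branch points is the idea of Burton and Keane \cite{BK}. Our definition is a relative of the ``magic lemma'' of Benjamini and Schramm \cite{BS}, of which Hutchcroft \cite{Hu} proved a version for hyperbolic graphs, and Choi and Seo \cite{CS} one for acylindrically hyperbolic groups. (The word ``branching'' has a different meaning in \cite{CS}.) For groups with $\beta_1^{(2)}>0$, we obtain the property from effective resistances and uniform spanning trees.

The threshold is found by a truncated second moment, as is classical for branching random walks. In our setting there are no independent increments, and the correlations are controlled by the Poincar\'e series itself. At the critical value we follow the scheme of Benjamini, Lyons, Peres and Schramm for critical percolation \cite{BLPS}, applied to the directions in which the Radon--Nikodym derivatives do not vanish. The importance of such directions was shown for treeings by Tserunyan and Tucker-Drob \cite{TT}. A convexity argument replaces the insertion tolerance of percolation. The passage from nonamenability to strong ergodicity combines the rotation trick of \cite{AIM} with a spectral gap argument in the spirit of Chifan and Ioana \cite{CI}.

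\begin{rem}
Nonamenability of $\Gamma$ cannot replace the hypothesis of Theorem \ref{main}. Let $\Lambda$ be the group of translations of $\ell^2(\N)$ generated by the vectors $\sqrt{\log(n+2)}\,e_n$. Its exponent is $1$, and its Gaussian action at $t=2\sqrt2$ is recurrent by \cite[Proposition 5.5]{AIM}. Take the product with the action of $\F_2$ for which $\|c(g)\|^2$ is twice the word length, whose exponent is $\frac12\log 3<1$. We get an action of $\Lambda\times\F_2$ with $\delta=1$, whose Gaussian action at $t=2\sqrt{2\delta}$ is recurrent and amenable. The linear part in this example is not mixing. We do not know whether the table of Theorem \ref{main} holds for all nonamenable groups when $\alpha^0$ is mixing.
\end{rem}

\subsection*{Conventions} Groups are countable and Hilbert spaces are separable. Numbered references to \cite{AIM} and \cite{MV} are to the arXiv versions.

\section{Gaussian actions}

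Fix an affine isometric action $\alpha_g=\pi(g)(\cdot)+c(g)$ and put $\psi(g)=\|c(g)\|^2$. We have $\psi(g^{-1}h)=\|c(g)-c(h)\|^2$. After choosing an orthonormal basis $(e_i)_{i\in I}$ of $\cH$, we realize $\widehat{\cH}$ as $\R^I$ with the standard Gaussian measure $\mu$, and we write $\langle\omega,\xi\rangle=\sum_i\omega_i\xi_i$. For $\xi\in\cH$, the translate $\mu_\xi$ of $\mu$ has density $\exp(\langle\omega,\xi\rangle-\frac12\|\xi\|^2)$.

\subsection{Radon--Nikodym derivatives}
When $t$ is understood, we write $g\omega$ for $\widehat{\alpha}^t_g(\omega)$. The derivatives
$$w_g(\omega)=\frac{\rd g_*\mu}{\rd\mu}(\omega)=\exp\Big(t\langle\omega,c(g)\rangle-\frac{t^2}{2}\psi(g)\Big)$$
satisfy
\begin{equation}\label{cocycle}
w_{hg}(\omega)=w_h(\omega)\,w_g(h^{-1}\omega).
\end{equation}
The action $\widehat{\alpha}^t$ is \emph{dissipative} if $\sum_g w_g<+\infty$ almost everywhere, and \emph{recurrent} if $\sum_g w_g=+\infty$ almost everywhere. A dissipative action is amenable and of type I \cite[Appendix A]{AIM}.

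\begin{thm}[{\cite[Theorem B and Lemma 3.4]{AIM}}]\label{known}
There is $\tdiss(\alpha)\in[\sqrt{2\delta(\alpha)},2\sqrt{2\delta(\alpha)}]$ such that $\widehat{\alpha}^t$ is recurrent for $t<\tdiss(\alpha)$ and dissipative for $t>\tdiss(\alpha)$. Moreover,
$$\delta(\alpha)=\limsup_{L\to\infty}\frac1L\log|\{g\mid\psi(g)\leq L\}|.$$
\end{thm}

We will use two classical criteria for dissipativity.

\begin{lem}\label{hopf}
\begin{enumerate}[\rm (i)]
\item If $E\subset\widehat{\cH}$ is measurable and $\sum_g 1_E(g^{-1}\omega)<+\infty$ almost everywhere, then $\sum_g w_g<+\infty$ almost everywhere on $E$.
\item If $\lim_{g\to\infty}w_g=0$ almost everywhere, then $\widehat{\alpha}^t$ is dissipative.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $E_N$ be the part of $E$ where the invariant function $\sum_g 1_E(g^{-1}\omega)$ is at most $N$. Then $\int_{E_N}\sum_g w_g\rd\mu=\int\sum_g 1_{E_N}(g\omega)\rd\mu(\omega)\leq N$.

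(ii) Let $E=\{\max_g w_g=1\}$. By \eqref{cocycle}, $g^{-1}\omega\in E$ exactly when $g$ maximizes $w_g(\omega)$. The set of maximizers is finite and nonempty. By (i), the invariant set $\{\sum_g w_g<+\infty\}$ contains $E$, and so it is conull.
\end{proof}

\subsection{Changing the parameter}\label{OU}
Let $0<t<r$ and $a=t/r$. The map $q(\omega,\varphi)=a\omega+\sqrt{1-a^2}\,\varphi$ sends $\mu\otimes\mu$ to $\mu$ and intertwines $\widehat{\alpha}^r\otimes\widehat{\alpha}^0$ with $\widehat{\alpha}^t$. This is the rotation trick of \cite[Proposition 2.5]{AIM}. Since $\widehat{\alpha}^0$ preserves $\mu$, the Ornstein--Uhlenbeck operator
$$\sT f(\omega)=\int f(q(\omega,\varphi))\rd\mu(\varphi)$$
is a positive map on $\rL^\infty(\widehat{\cH})$ which is equivariant from $\widehat{\alpha}^t$ to $\widehat{\alpha}^r$. We recall two standard properties.
\begin{itemize}
\item If $\int f\rd\mu=0$, then $\|\sT f\|_2\leq a\|f\|_2$, since $\sT$ acts by $a^j$ on the $j$-th Wiener chaos.
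\item If $f\geq0$ and $f\neq0$, then $\sT f>0$ almost everywhere. Indeed, the condition $\sT f(\omega)=0$ is unaffected by changing finitely many coordinates of $\omega$, so it has probability $0$ or $1$.
\end{itemize}

\subsection{Symmetric random walks}
The next inequality is well known (see for instance \cite{NP}).

\begin{lem}\label{walk}
Let $s_1,\dots,s_k$ be independent elements of $\Gamma$ with the same symmetric, finitely supported law. Then $\bE\psi(s_1\cdots s_k)\leq k\,\bE\psi(s_1)$.
\end{lem}
\begin{proof}
Put $\xi=\bE c(s_1)$ and $P=\bE\pi(s_1)$, a self-adjoint contraction. Expand $c(s_1\cdots s_k)=\sum_i\pi(s_1\cdots s_{i-1})c(s_i)$. As $\pi(s)^{-1}c(s)=-c(s^{-1})$, the scalar product of the terms $i<j$ has expectation $-\langle\xi,P^{j-i-1}\xi\rangle$. For each $j$, the sum over $i<j$ is nonpositive, because $1+\tau+\dots+\tau^{j-2}\geq0$ on $[-1,1]$.
\end{proof}

\section{Branching groups}

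\begin{df}\label{branching}
A group $\Gamma$ is \emph{branching} if for every $\eps>0$, there are a symmetric probability measure $p$ on $\Gamma$ with finite support $F$, subsets $(V_h)_{h\in F}$ of $\Gamma$ and a constant $C>0$ such that:
\begin{enumerate}[\rm (B1)]
\item $V_h\cup hV_{h^{-1}}=\Gamma$ for all $h\in F$.
\item $p\{h\mid y\in V_h\}\leq\eps$ for all $y\in\Gamma$.
\item For every finite set $Y\subset\Gamma$, there are at most $C|Y|$ elements $x\in\Gamma$ with $p\{h\mid xV_h\cap Y\neq\emptyset\}>\eps$.
\end{enumerate}
\end{df}

One should think of $xV_h$ as the set of points which, seen from $x$, lie in the direction of $xh$. Condition (B3) has the following weighted form.

\begin{lem}\label{weighted}
Assume {\rm (B3)}. For every finitely supported positive measure $m$ on $\Gamma$ and every $\theta>0$, there are at most $4Cm(\Gamma)/\theta$ elements $x$ with $p\{h\mid m(xV_h)\geq\theta\}>2\eps$.
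\end{lem}
\begin{proof}
Let $Y$ be the support of a Poisson process of intensity $2m/\theta$. A set of $m$-measure at least $\theta$ is missed by $Y$ with probability at most $e^{-2}<1/4$. By Markov's inequality, each $x$ as in the statement satisfies $p\{h\mid xV_h\cap Y\neq\emptyset\}>\eps$ with probability at least $1/2$. So the number of such $x$ is at most $2C\,\bE|Y|\leq4Cm(\Gamma)/\theta$.
\end{proof}

\subsection{Groups with positive first $\rL^2$-Betti number}
We use basic facts on finite electrical networks and weighted uniform spanning trees, namely Kirchhoff's formula and Wilson's algorithm. They can be found in \cite[Chapters 2 and 4]{LP16}.

\begin{prop}\label{betti}
If $\beta_1^{(2)}(\Gamma)>0$, then $\Gamma$ is branching.
\end{prop}
\begin{proof}
The group is nonamenable, and there is a cocycle $b:\Gamma\to\ell^2_\R(\Gamma)$ which is not a coboundary \cite[Corollary 2.4]{PT}. Choose a symmetric probability measure $\nu$ with full support such that $\sum_s\nu(s)\|b(s)\|^2<+\infty$. For $u:\Gamma\to\R$, put
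$$Pu(x)=\sum_s\nu(s)u(xs),\qquad \cE(u)=\frac12\sum_{x,s}\nu(s)\big(u(xs)-u(x)\big)^2.$$
By Kesten's theorem, $P$ has norm $\rho<1$ on $\ell^2(\Gamma)$.

The functions with $\cE(u)<+\infty$, modulo constants, form a Hilbert space. Left translation on this space is contained in a multiple of the regular representation, hence is mixing. Define $v_y$ by $\cE(v_y,u)=u(y)-u(e)$ for all $u$, and normalize it by $v_y(e)=0$. Then $y\mapsto v_y$ is a cocycle, and $R(x,y)=\cE(v_x-v_y)$ is the free effective resistance for the conductances $\nu(x^{-1}y)$. For $h\neq e$, put
$$\phi_h(y)=\frac{v_y(h)}{R(e,h)}=\frac{R(e,h)+R(e,y)-R(h,y)}{2R(e,h)}.$$

The resistances $R_B$ of the networks induced on finite sets $B\uparrow\Gamma$ decrease to $R$. (To see that the limit is at most $R$, apply Fatou's lemma to the extremal functions.) Let $\phi^B_{x,x'}$ be the function on $B$ which equals $0$ at $x$, equals $1$ at $x'$ and is harmonic elsewhere. It is given by the same expression in terms of $R_B$, so
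\begin{equation}\label{finitevolume}
\phi^B_{x,xh}(y)\longrightarrow\phi_h(x^{-1}y)\quad\text{as } B\uparrow\Gamma.
\end{equation}
In particular, $0\leq\phi_h\leq1$ and $v_y\geq0$.

\smallskip\noindent
\emph{Step 1. If $(h_m)$ is the $\nu$-random walk, then $R(e,h_m)\to\infty$ in probability.}

We first check that $R$ is unbounded. The function $f(x)=b(x)(e)$ satisfies $f(xs)-f(x)=b(s)(x^{-1})$, so $\cE(f)<+\infty$. If $R$ were bounded, $y\mapsto v_y$ would be a coboundary. By mixing, $f(y)-f(e)=\cE(v_y,f)$ would have a limit at infinity, and after subtracting a constant we may assume that $f$ tends to $0$. The truncations $f_\eta=\operatorname{sign}(f)(|f|-\eta)_+$ have finite support, so $(1-\rho)\|f_\eta\|_2^2\leq\cE(f_\eta)\leq\cE(f)$. Thus $f\in\ell^2(\Gamma)$, and $b$ is a coboundary, which is a contradiction.

By Schoenberg's theorem, $e^{-R(e,g)}$ is positive definite. Let $\zeta$ be its GNS vector. If $R(e,g_n)\to\infty$, then $g_n\zeta\to0$ weakly, so $\zeta$ is orthogonal to the invariant vectors. Since $\nu$ is symmetric with full support, the spectral theorem gives $\bE e^{-R(e,h_m)}\to0$.

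\smallskip\noindent
\emph{Step 2. Choice of $p$ and $V_h$.}

Fix $y\in\Gamma$ and $\lambda>0$, and let $u=\min(v_y,\lambda)$. Comparing increments edge by edge gives $\cE(u)\leq\cE(v_y,u)=u(y)\leq\lambda$. Hence $\|Pu-u\|_2^2\leq2\lambda$ and $\|P^mu-u\|_2\leq\sqrt{2\lambda}/(1-\rho)$. Evaluating at $e$, we get
$$\bP\big(v_y(h_m)\geq\lambda\big)\leq\frac{\sqrt2}{(1-\rho)\sqrt\lambda}.$$
Together with Step 1, this shows that $\phi_{h_m}(y)\to0$ in probability, uniformly in $y$. Take $m$ large and condition $h_m$ to lie in a large finite symmetric subset $F$ of $\Gamma\setminus\{e\}$. We obtain a symmetric measure $p$ with
\begin{equation}\label{small}
\sum_h p(h)\phi_h(y)\leq\eps/600\quad\text{for all } y\in\Gamma.
\end{equation}
Put $V_h=\{y\mid\phi_h(y)\geq1/2\}=\{y\mid R(h,y)\leq R(e,y)\}$. The second description gives (B1), and \eqref{small} gives (B2).

\smallskip\noindent
\emph{Step 3. Proof of {\rm (B3)}.}

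Let $X$ be a finite set of elements $x$ as in (B3). Fix $x\in X$ and sample $h_1,\dots,h_6$ independently from $p$ conditioned on $\{h\mid xV_h\cap Y\neq\emptyset\}$. By \eqref{small}, $\sum_{i\neq j}\phi_{h_i}(h_j)$ has expectation at most $1/20$. So we can choose them with $\phi_{h_i}(h_j)\leq1/20$ for all $i\neq j$, and then they are distinct. Choose $y_i\in Y\cap xV_{h_i}$.

By \eqref{finitevolume}, there is a finite set $B\supset Y$, which works for all $x\in X$, such that
$$\phi^B_{x,xh_i}(y_i)\geq0.49\quad\text{and}\quad\phi^B_{x,xh_i}(xh_j)\leq0.09\quad(i\neq j).$$
The function $\phi^B_{x,xh_i}$ is harmonic off $W=\{x,xh_1,\dots,xh_6\}$. Therefore the network walk on $B$ started at $y_i$ first hits $W$ at $xh_i$ with probability at least $0.4$.

Let $T$ be the weighted uniform spanning tree of $B$. It contains the six edges $\{x,xh_i\}$ with probability at least $c_0=\min_{h\in F}\nu(h)^6$. Indeed, contract these edges one at a time and use Kirchhoff's formula. The effective resistance across the next edge is always at least $1$, because the total conductance at $xh_i$ is at most $1$.

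Condition on this event. By Wilson's algorithm rooted at $W$, the path in $T$ from $y_i$ to $W$ ends at $xh_i$ with probability at least $0.4$. The number of $i\leq6$ for which this happens has mean at least $2.4$, so it is at least $3$ with probability at least $1/10$. Thus, with probability at least $c_0/10$, the set $Y$ meets three components of $T\setminus\{x\}$. A tree has at most $|Y|$ vertices with this property. Hence $|X|\leq10|Y|/c_0$.
\end{proof}

\subsection{Acylindrically hyperbolic groups}
An isometric action on a space $(S,d)$ is \emph{acylindrical} if for every $D$ there are $R$ and $N$ such that, for any two points at distance at least $R$, at most $N$ group elements move both points by at most $D$. An acylindrically hyperbolic group has such an action on a geodesic hyperbolic space, with infinitely many independent loxodromic elements \cite[Theorem 1.1]{Os16}.

\begin{prop}\label{acyl}
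Every acylindrically hyperbolic group is branching.
\end{prop}
\begin{proof}
Fix such an action and a point $o\in S$. Write $|a|=d(o,a)$ and $(a|b)=\frac12(|a|+|b|-d(a,b))$, and let $\gamma_a$ be a geodesic from $o$ to $a$, parametrized by length. In these notations we identify $g\in\Gamma$ with $go$. Let $\delta_0$ be such that $(a|c)\geq\min((a|b),(b|c))-\delta_0$ for all $a,b,c \in S$.

Take $k\geq1/\eps$ and independent loxodromic elements $f_1,\dots,f_k$. Let $p$ be uniform on $F=\{f_i^{\pm N}\mid i\leq k\}$. There is $K$, independent of $N$, such that $(h|h')\leq K$ for all distinct $h,h'\in F$. We will choose $r>K+2\delta_0$ below, and then $N$ so large that $|h|\geq2r$ for all $h \in F$. Put
$$V_h=\{y\in\Gamma\mid(y|h)\geq r\}.$$
The identity $(y|h)+(h^{-1}y|h^{-1})=|h|$ gives (B1). The sets $V_h$ are pairwise disjoint, which gives (B2).

Call a triple $(x,h,y)$ \emph{aligned} if $x^{-1}y\in V_h$ and $(x^{-1}|h)\leq K+\delta_0$. For a given $x$, the second condition fails for at most one $h$. If $x$ is as in (B3), at least three of the sets $xV_h$ meet $Y$. So there are two aligned triples $(x,h_1,y_1)$ and $(x,h_2,y_2)$ with $h_1\neq h_2$ and $y_1,y_2\in Y$.

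Write $\approx$ for equality up to an additive error depending only on $\delta_0$ and $K$. For an aligned triple we have $(x^{-1}|x^{-1}y)\approx0$, that is, $|y|\approx|x|+|x^{-1}y|$. For $\tau\leq r$, the point $z=x\gamma_h(\tau)$ satisfies $|z|\approx|x|+\tau$ and $d(z,y)\approx|x^{-1}y|-\tau$. Hence $(z|y)\approx|z|$, and $z$ is close to $\gamma_y$. Finally, $(x^{-1}y_1|x^{-1}y_2)\approx0$, which gives $(y_1|y_2)\approx|x|$. We can therefore fix $D=D(\delta_0,K)\geq K+2\delta_0$ such that
\begin{gather}
|y|\geq|x|+r-D,\qquad \big|(y_1|y_2)-|x|\big|\leq D,\label{al1}\\
d\big(x\gamma_h(\tau),\gamma_y(|x|+\tau)\big)\leq D\quad\text{for } 0\leq\tau\leq r-D,\label{al2}
\end{gather}
and such that $d(\gamma_a(\tau),\gamma_b(\tau))\leq D$ whenever $\tau\leq(a|b)$.

Let $R>D$ be given by acylindricity for the displacement $6D+2$, and put $r=2R+2D+2\delta_0$. Let $Q$ be the set of all $g\in\Gamma$ for which there are $h,\bar h\in F$ and an integer $j\in[0,r]$ with
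$$d\big(g\gamma_h(\tau),\gamma_{\bar h}(j+\tau)\big)\leq3D+1\quad\text{for } \tau=0 \text{ and } \tau=R.$$
By acylindricity, $Q$ is finite.

\begin{newclaim}
Let $(\bar x,\bar h,\bar y)$ and $(x,h,y)$ be aligned, with $|\bar x|\leq|x|$ and $\bar x^{-1}x\notin Q$. If $(\bar y|y)\geq|x|+R$, then $|x|>|\bar x|+r-R-D$.
\end{newclaim}
Suppose instead that $\sigma=|x|-|\bar x|\leq r-R-D$. By \eqref{al2}, for $\tau\in\{0,R\}$, consecutive points in the list
$$x\gamma_h(\tau),\quad\gamma_y(|x|+\tau),\quad\gamma_{\bar y}(|x|+\tau),\quad\bar x\gamma_{\bar h}(\sigma+\tau)$$
are at distance at most $D$. Taking $j=\lfloor\sigma\rfloor$ gives $\bar x^{-1}x\in Q$. This proves the claim.

Now let $X$ be a finite set of elements $x$ as in (B3). It has a subset $X'$ of size at least $|X|/(2|Q|+1)$ such that $\bar x^{-1}x\notin Q$ for all distinct $\bar x,x\in X'$. It suffices to prove that $|X'|\leq|Y|$.

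Call two aligned triples $(x,h,y)$ and $(x',h',y')$ \emph{compatible} if $(y|y')<\max(|x|,|x'|)+R$. By \eqref{al1}, this forces $y\neq y'$. We go through $X'$ in order of nondecreasing $|x|$ and maintain a list of pairwise compatible triples. The two triples $(x,h_i,y_i)$ of the next element $x$ are compatible with each other by \eqref{al1}.

Suppose that two members $(\bar x,\bar h,\bar y)$ and $(\bar x',\bar h',\bar y')$ of the current list are each incompatible with one of these two triples. Hyperbolicity, \eqref{al1} and the claim give
$$(\bar y|\bar y')\geq|x|-D-2\delta_0>\max(|\bar x|,|\bar x'|)+R,$$
which is impossible. So we can delete at most one member of the list and add the two new triples. The final list has at least $|X'|$ members, and their third coordinates are distinct elements of $Y$.
\end{proof}

\section{The dissipativity threshold}

In this section and the following ones, $\Gamma$ is a branching group and $\delta=\delta(\alpha)$.

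\subsection{Almost free families of words}
Let $\eps,p,F,(V_h),C$ be as in Definition \ref{branching}. Given nonempty finite sets $A_1,\dots,A_m\subset\Gamma$, consider tuples $(x_1,h_1,\dots,x_m,h_m)$ in which $x_i$ is uniform on $A_i$, $h_i$ has law $p$, and all entries are independent. The \emph{shadow} of such a tuple is the set $x_1h_1\cdots h_{m-1}x_mV_{h_m}$.

\begin{lem}\label{packing}
There is a constant $K_m$, independent of the sets $A_i$, and a set $\cG_m$ of tuples of probability at least $1-3m\eps$, such that every $y\in\Gamma$ lies in the shadow of at most $K_m$ tuples of $\cG_m$.
\end{lem}
\begin{proof}
We argue by induction, with $K_0=1$. For $m=1$, let $\Omega=A_1$. For $m>1$, let $\Omega$ be the set of $u=(x_1,h_1,\dots,h_{m-1},x_m)$ such that $(x_1,\dots,h_{m-1})\in\cG_{m-1}$ and $x_m\notin V_{h_{m-1}^{-1}}$. By (B2), $\Omega$ has probability at least $1-3(m-1)\eps-\eps$. By (B1), the product $a(u)=x_1h_1\cdots x_m$ lies in the shadow of $(x_1,\dots,h_{m-1})$. So the map $a$ is at most $K_{m-1}$-to-one on $\Omega$.

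Put $K_m=CK_{m-1}|F|^m/\eps$ and $N=\prod_i|A_i|$. Start from the set $\Omega\times F$ and from $Y=\emptyset$. As long as some $y$ lies in the shadow of more than $K_m$ remaining tuples, add $y$ to $Y$ and delete these tuples. Let $\cG_m$ be what remains. There are at most $N|F|^m$ tuples, so $|Y|\leq N|F|^m/K_m$.

A deleted tuple $(u,h)$ satisfies $a(u)V_h\cap Y\neq\emptyset$. By (B3), the corresponding $h$ have $p$-measure at most $\eps$, except for at most $C|Y|K_{m-1}\leq\eps N$ elements $u\in\Omega$. Each $u$ has probability at most $1/N$. So the deleted tuples have probability at most $2\eps$.
\end{proof}

Suppose now that $0<\delta<+\infty$. Let $A=\{g\mid\psi(g)\leq L\}$, a finite symmetric set. We let $L$ tend to infinity along a sequence for which $|A|=e^{\delta L+o(L)}$. Fix $n\geq1$ and take the data of Definition \ref{branching} for $\eps=1/(100n^4)$.

A \emph{letter} is a triple $(h,x,h')\in\Sigma=F\times A\times F$, and its value is $hxh'$. For a word $\sigma=(\sigma_1,\dots,\sigma_n)\in\Sigma^n$, let $g_{j,k}(\sigma)$ be the product of the values of $\sigma_{j+1},\dots,\sigma_k$, and let $g(\sigma)=g_{0,n}(\sigma)$.

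\begin{prop}\label{words}
There is $K$, independent of $L$, such that for large $L$ there is a set $\cW\subset\Sigma^n$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $|\cW|\geq|A|^n/K$.
\item $|\psi(g_{k,n}(\sigma))-(n-k)L|\leq L$ for all $\sigma\in\cW$ and $0\leq k\leq n$.
\item For all $0\leq k\leq n$ and $z\in\Gamma$, there are at most $K|A|^{k+2}$ pairs $(\sigma,\sigma')\in\cW^2$ whose longest common prefix has length $k$ and which satisfy $g(\sigma)^{-1}g(\sigma')=z$.
\end{enumerate}
\end{prop}
\begin{proof}
Let the letters $\sigma_i=(h_i,x_i,h_i')$ be independent, with law $p\otimes\mathrm{Unif}(A)\otimes p$. For $1\leq k\leq n$, put
$$V_k^+(\sigma)=g_{0,k-1}(\sigma)h_kx_kV_{h_k'},\qquad V_k^-(\sigma)=g_{k,n}(\sigma)^{-1}V_{(h_k')^{-1}}.$$
By (B1),
\begin{equation}\label{cover}
\Gamma=V_k^+(\sigma)\cup g(\sigma)V_k^-(\sigma).
\end{equation}
The set $V_k^+$ is the shadow of $(e,h_1,x_1,h_1',\dots,e,h_k,x_k,h_k')$. Reading the word backwards and inverting its entries, we see that $V_k^-$ is a shadow as well. In both cases each $A_i$ is $A$ or $\{e\}$, and $m\leq2n$.

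Applying Lemma \ref{packing} $2n$ times, we find $K_*$, independent of $L$, and $\cG\subset\Sigma^n$ of probability at least $1-12n^2\eps$, such that for all $k$ and $y$:
\begin{itemize}
\item[$(+)$] the words $\sigma\in\cG$ with $y\in V_k^+(\sigma)$ have at most $K_*$ distinct prefixes $(\sigma_1,\dots,\sigma_k)$;
\item[$(-)$] the words $\sigma\in\cG$ with $y\in V_k^-(\sigma)$ have at most $K_*$ distinct suffixes $(\sigma_{k+1},\dots,\sigma_n)$.
\end{itemize}

\smallskip\noindent
\emph{Lengths.} Put $\Psi_k=\psi(g_{0,k})/L$ for $1\leq k\leq n$. The value $s$ of a letter has a symmetric law and satisfies $\|c(s)\|\leq\sqrt L+O(1)$. So Lemma \ref{walk} gives $\bE\Psi_k\leq k+o(1)$.

By (B2), we have $e\notin V_{(h_k')^{-1}}$ with probability at least $1-\eps$, and then $g_{0,k}\in V_k^+$ by (B1). Each prefix of length $k$ has probability at most $|A|^{-k}$. Therefore $(+)$ gives, for $0<\eta<1$,
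$$\bP(\Psi_k\leq k-\eta)\leq13n^2\eps+K_*|A|^{-k}\,|\{g\mid\psi(g)\leq(k-\eta)L\}|=13n^2\eps+o(1).$$
Since $\eta$ is arbitrary, it follows that
$$\bE|\Psi_k-k|=\bE(\Psi_k-k)+2\,\bE(k-\Psi_k)_+\leq26n^3\eps+o(1).$$
The element $g_{k,n}$ has the same law as $g_{0,n-k}$. By Markov's inequality, the inequalities in (ii) all hold with probability at least $1-26n^4\eps-o(1)$. So for large $L$, the set $\cW_0$ of words of $\cG$ which satisfy them has probability at least $1/2$. In particular, $|\cW_0|\geq|A|^n/2$.

\smallskip\noindent
\emph{Thinning.} A \emph{rival} of $\sigma\in\cW_0$ is a prefix $(\sigma_1',\dots,\sigma_k')\neq(\sigma_1,\dots,\sigma_k)$ of a word $\sigma'\in\cW_0$ such that $g(\sigma)\in V_k^+(\sigma')$. By $(+)$, each $\sigma$ has at most $nK_*$ rivals. Mark each element of $\Sigma\sqcup\dots\sqcup\Sigma^n$ independently with probability $1/2$. Let $\cW$ consist of the words of $\cW_0$ whose prefixes are all marked and whose rivals are all unmarked. Each word is kept with probability at least $2^{-n(K_*+1)}$, so (i) holds for some marking.

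Let $(\sigma,\sigma')$ be a pair as in (iii), with $k<n$. The prefix of length $k+1$ of $\sigma$ is marked, so it is not a rival of $\sigma'$. Hence $g(\sigma')\notin V_{k+1}^+(\sigma)$, and \eqref{cover} gives $z\in V_{k+1}^-(\sigma)$. In the same way, $z^{-1}\in V_{k+1}^-(\sigma')$. By $(-)$, there are at most $K_*^2$ possibilities for the last $n-k-1$ letters of the two words. There are at most $|\Sigma|^{k+2}$ possibilities for the other letters. This proves (iii) for $k<n$, and the case $k=n$ is trivial.
\end{proof}

\subsection{The second moment}

\begin{thm}\label{threshold}
For every affine isometric action $\alpha$ of a branching group, $\tdiss(\alpha)=2\sqrt{2\delta(\alpha)}$.
\end{thm}
\begin{proof}
By Theorem \ref{known}, we may assume that $0<\delta<+\infty$. Put $\beta=\sqrt{2\delta}$. We suppose that $\widehat{\alpha}^t$ is dissipative and show that $t\geq2\beta$.

Fix $n$ and take $\cW$ from Proposition \ref{words}. For $\xi\in\cH$, let
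$$D_\xi(\omega)=\exp\big(\beta\langle\omega,\xi\rangle-\delta\|\xi\|^2\big)$$
be the density of $\mu_{\beta\xi}$. We have $\bE(D_\xi D_{\xi'})=e^{2\delta\langle\xi,\xi'\rangle}$. For $\sigma\in\cW$, let $E_\sigma$ be the event
$$\big|\langle\omega-\beta c(g(\sigma)),c(g_{0,k}(\sigma))\rangle\big|\leq L\quad\text{for all } 0\leq k\leq n,$$
and put
$$Z_\sigma=1_{E_\sigma}D_{c(g(\sigma))},\qquad Z=\sum_{\sigma\in\cW}Z_\sigma.$$
Under $\mu_{\beta c(g(\sigma))}$, the variables defining $E_\sigma$ are centered Gaussians of variance $O(L)$. Hence $\bE Z_\sigma\geq1/2$ for large $L$, and $\bE Z\geq e^{n\delta L-o(L)}$.

Let $\sigma,\sigma'\in\cW$ have a longest common prefix of length $k$. Put
$$a=c(g_{0,k}(\sigma)),\quad b=c(g(\sigma))-a,\quad b'=c(g(\sigma'))-a,\quad z=g(\sigma)^{-1}g(\sigma').$$
On $E_\sigma$ we have $\beta\langle\omega,a\rangle\leq2\delta\langle a+b,a\rangle+\beta L$, and so
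$$D_{a+b}=D_b\exp\big(\beta\langle\omega,a\rangle-\delta\|a\|^2-2\delta\langle a,b\rangle\big)\leq D_b\,e^{\delta\|a\|^2+\beta L}.$$
It follows that
\begin{align*}
\log\bE(Z_\sigma Z_{\sigma'})&\leq\beta L+\delta\big(\|a\|^2+2\langle b,a+b'\rangle\big)\\
&=\beta L+\delta\big(\|a+b\|^2+\|b'\|^2-\|b-b'\|^2\big)\\
&\leq\beta L+\delta(2n-k+2)L-\delta\psi(z).
\end{align*}
In the last line we used $\|b'\|^2=\psi(g_{k,n}(\sigma'))$ and Proposition \ref{words}(ii).

Every $z$ which occurs satisfies $\psi(z)\leq4(n+1)L$. The Poincar\'e series converges at $\delta+\eta$ for every $\eta>0$, so the sum of $e^{-\delta\psi(z)}$ over these $z$ is at most $e^{o(L)}$. Proposition \ref{words}(iii) now gives
$$\bE Z^2\leq\sum_{k=0}^nK|A|^{k+2}e^{\beta L+\delta(2n-k+2)L+o(L)}=e^{(2n+4)\delta L+\beta L+o(L)}.$$
By the Cauchy--Schwarz inequality, $\mu(Z>0)\geq e^{-(4\delta+\beta)L-o(L)}$. Note that the rate $4\delta+\beta$ does not depend on $n$.

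Let $M(\omega)=\max\{\langle\omega,c(g)\rangle\mid\psi(g)\leq(n+1)L\}$. If $\omega\in E_\sigma$, then $M(\omega)\geq\beta\psi(g(\sigma))-L$. Therefore
\begin{equation}\label{lower}
\mu\big(M\geq(\beta(n-1)-1)L\big)\geq e^{-(4\delta+\beta)L-o(L)}.
\end{equation}
On the other hand, $\sup_g w_g<+\infty$ almost surely. So there is $C_1$, independent of $L$, such that $M\leq\frac t2(n+1)L+C_1$ with probability at least $1/2$. The function $M$ is $\sqrt{(n+1)L}$-Lipschitz, and Gaussian concentration \cite{Le} yields
$$\mu\Big(M\geq\frac t2(n+1)L+C_1+\tau\Big)\leq\exp\Big(-\frac{\tau^2}{2(n+1)L}\Big)\quad\text{for all }\tau>0.$$
Comparing with \eqref{lower} and letting $L\to\infty$, we obtain
$$\beta(n-1)-1\leq\frac t2(n+1)+\sqrt{2(n+1)(4\delta+\beta)}.$$
Dividing by $n$ and letting $n\to\infty$ gives $t\geq2\beta$.
\end{proof}

\section{The critical value}

We start with a fact on convex sets. It says that if many convex sets can be avoided separately, then half of them can be avoided simultaneously.

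\begin{lem}\label{convex}
Let $p$ be a positive measure on a finite set $F_0$, and let $(C_h)_{h\in F_0}$ be convex Borel subsets of $\R^I$ with $\mu(C_h)<1$. Then with positive $\mu$-probability, $p\{h\mid\omega\notin C_h\}\geq p(F_0)/2$.
\end{lem}
\begin{proof}
Suppose first that $\R^I=\R^d$. A proper convex subset of $\R^d$ lies in a closed half-space, so the complement of $C_h$ contains a set $\{\omega\mid\langle\omega,\xi_h\rangle>r_h\}$ with $\xi_h\neq0$. Choose $v$ orthogonal to none of the $\xi_h$. Replacing $v$ by $-v$ if necessary, we have $p\{h\mid\langle v,\xi_h\rangle>0\}\geq p(F_0)/2$. For large $s$, a neighbourhood of $sv$ lies in all the corresponding half-spaces.

Now let $I=\N$, and split $\omega=(\omega',\omega'')$ with $\omega'\in\R^d$. By reverse martingale convergence and Kolmogorov's zero-one law, $\mu(C_h\mid\omega'')\to\mu(C_h)$ almost surely as $d\to\infty$. So for large $d$ and a set of $\omega''$ of positive measure, all the slices $\{\omega'\mid(\omega',\omega'')\in C_h\}$ are proper convex subsets of $\R^d$. Apply the first case to these slices and use Fubini's theorem.
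\end{proof}

\begin{thm}\label{critical}
Let $\alpha$ be an affine isometric action of a branching group with $0<\tdiss(\alpha)<+\infty$. Then $\widehat{\alpha}^t$ is dissipative at $t=\tdiss(\alpha)$.
\end{thm}
\begin{proof}
Take the data of Definition \ref{branching} for $\eps=1/10$. For $\lambda>0$, put
$$\Pi=\Pi^t(\omega,\lambda)=\{g\in\Gamma\mid w_g(\omega)>\lambda\}.$$
We have $e\in\Pi$ exactly when $\lambda<1$. Let $\bP$ be the product of $\mu$ and the uniform measure on $]0,1[$. For $M\in\N$, $M\geq1$, put
$$B_M(\Pi)=\big\{x\in\Gamma\;\big|\;p\{h\mid|xV_h\cap\Pi|\geq M\}>1/5\big\}.$$

\smallskip\noindent
\emph{Step 1. Above the critical value, $\bP(e\in B_M(\Pi))\leq4C/M$.}

For $t>\tdiss(\alpha)$, the set $\Pi$ is almost surely finite. The Maharam transformation $(\omega,\lambda)\mapsto(g^{-1}\omega,\lambda/w_g(\omega))$ preserves the measure $\rd\mu\rd\lambda$ on $\widehat{\cH}\times\R^*_+$. By \eqref{cocycle}, it sends $\Pi$ to $g^{-1}\Pi$. Since $B_M(g^{-1}\Pi)=g^{-1}B_M(\Pi)$, we get
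$$\bE\Big(\frac{1[g\in\Pi]\,1[g\in B_M(\Pi)]}{|\Pi|}\Big)=\bE\Big(\frac{1[g^{-1}\in\Pi]\,1[e\in B_M(\Pi)]}{|\Pi|}\Big).$$
Sum over $g$, and apply Lemma \ref{weighted} to the counting measure of $\Pi$. This gives
$$\bP(e\in B_M(\Pi))=\bE\,\frac{|\Pi\cap B_M(\Pi)|}{|\Pi|}\leq\frac{4C}{M}.$$

\smallskip\noindent
\emph{Step 2. At the critical value, $w_g$ vanishes in most directions.}

The event $e\in B_M(\Pi^t)$ is witnessed by finitely many strict inequalities $w_g(\omega)>\lambda$, and each $w_g(\omega)$ is continuous in $t$. By Fatou's lemma, the bound of Step 1 remains true at $t=\tdiss(\alpha)$. From now on, $t$ has this value. Letting $M\to\infty$, we find that almost surely
\begin{equation}\label{few0}
p\{h\mid V_h\cap\Pi\text{ is infinite}\}\leq1/5.
\end{equation}

The series $\langle\omega,c(g)\rangle$, $g\in\Gamma$, all converge on a conull Borel linear subspace of $\R^I$. Let $C_h$ be the set of $\omega$ in this subspace such that $V_h\cap\Pi(\omega,\lambda)$ is finite for all $\lambda>0$. In other words, $w_g(\omega)\to0$ along $V_h$. Letting $\lambda\to0$ in \eqref{few0}, we get
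\begin{equation}\label{few}
p\{h\mid\omega\notin C_h\}\leq1/5\quad\text{almost surely.}
\end{equation}

\smallskip\noindent
\emph{Step 3. Conclusion.}

Each $w_g$ is a convex function of $\omega$, so each $C_h$ is convex. Let $F_0=\{h\in F\mid\mu(C_h)<1\}$. Lemma \ref{convex} and \eqref{few} give $p(F_0)\leq2/5$. As $p$ is symmetric, there is $h\in F$ such that neither $h$ nor $h^{-1}$ belongs to $F_0$. Then $w_g\to0$ almost surely along $V_h$ and along $V_{h^{-1}}$. By \eqref{cocycle} and nonsingularity, the same holds along $hV_{h^{-1}}$. By (B1), it holds along the whole group, and Lemma \ref{hopf}(ii) completes the proof.
\end{proof}

\section{Amenability and strong ergodicity}

We let $\Gamma$ act on $\ell^\infty(\Gamma)$ by left translation. If $\widehat{\alpha}^t$ is amenable in the sense of Zimmer, there is an equivariant conditional expectation from $\rL^\infty(\Gamma\times\widehat{\cH})$ onto $\rL^\infty(\widehat{\cH})$. It restricts to a unital positive equivariant map on $\ell^\infty(\Gamma)$. The following statement is therefore a strong form of nonamenability.

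\begin{thm}\label{nonamenable}
Let $\alpha$ be an affine isometric action of a branching group and let $0<t<\tdiss(\alpha)$. Every positive linear map $\Phi:\ell^\infty(\Gamma)\to\rL^\infty(\widehat{\cH})$ which is equivariant for $\widehat{\alpha}^t$ is zero.
\end{thm}
\begin{proof}
Suppose that $\Phi\neq0$, and normalize it so that $\Phi(1)\leq1$. Take the data of Definition \ref{branching} for $\eps=1/10$, and let $F_0=\{h\in F\mid\Phi(1_{V_h})\neq0\}$. By (B1) and equivariance, $F_0$ contains $h$ or $h^{-1}$ for each $h\in F$. So $p(F_0)\geq1/2$.

Choose $r$ with $t<r<\tdiss(\alpha)$ and let $\Phi'=\sT\circ\Phi$, with $\sT$ as in Section \ref{OU}. The map $\Phi'$ is equivariant for $\widehat{\alpha}^r$, which is the action we use in the rest of the proof. By Section \ref{OU}, the function $f=\min_{h\in F_0}\Phi'(1_{V_h})$ is positive almost everywhere.

Let $X\subset\Gamma$ be finite, and consider the finite partition of $\Gamma$ generated by the sets $xV_h$ with $x\in X$ and $h\in F$. Choose a point in each piece $U$ and give it the mass $\Phi'(1_U)(\omega)$. For almost every $\omega$, this defines a measure $m$ of total mass at most $1$ such that
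$$m(xV_h)=\Phi'(1_{V_h})(x^{-1}\omega)\geq f(x^{-1}\omega)\quad\text{for all } x\in X,\ h\in F_0.$$
By Lemma \ref{weighted}, for each $\theta>0$, at most $4C/\theta$ elements $x\in X$ satisfy $f(x^{-1}\omega)\geq\theta$. This bound does not depend on $X$. So Lemma \ref{hopf}(i) applies to the set $\{f\geq\theta\}$, which has positive measure for small $\theta$. This contradicts the recurrence of $\widehat{\alpha}^r$.
\end{proof}

Recall that $\widehat{\alpha}^t$ is \emph{strongly ergodic} if the following holds. Whenever $(f_n)$ is a bounded sequence in $\rL^\infty(\widehat{\cH})$ such that $f_n\circ\widehat{\alpha}^t_g-f_n\to0$ in measure for every $g$, we have $f_n-\int f_n\rd\mu\to0$ in measure.

\begin{thm}\label{strong}
Let $\alpha$ be an affine isometric action of a branching group. Suppose that $\pi^{\otimes k}$ is weakly contained in the regular representation $\lambda_\Gamma$ for some $k\geq1$. Then $\widehat{\alpha}^t$ is strongly ergodic for all $0<t<\tdiss(\alpha)$.
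\end{thm}
\begin{proof}
Let $\kappa$ be the Koopman representation of $\widehat{\alpha}^0$ on the complex functions of mean zero. It is the sum of the symmetric tensor powers of $\pi$ of positive degree. So $\rho=\kappa^{\otimes k}$ is contained in a direct sum of representations $\pi^{\otimes j}$ with $j\geq k$. By Fell's absorption principle, $\rho$ is weakly contained in $\lambda_\Gamma$.

By Arveson's extension theorem, there is a unital completely positive map $\Theta:\B(\ell^2(\Gamma))\to\B(H_\rho)$ with $\Theta(\lambda_\Gamma(g))=\rho(g)$. The unitaries $\lambda_\Gamma(g)$ lie in its multiplicative domain. Hence $\Theta(g\cdot u)=\rho(g)\Theta(u)\rho(g)^*$ for all $u\in\ell^\infty(\Gamma)$.

Let $(f_n)$ be a bounded almost invariant sequence for $\widehat{\alpha}^t$, with $\int f_n\rd\mu=0$. Choose $r$ with $t<r<\tdiss(\alpha)$, and take $a$, $q$ and $\sT$ as in Section \ref{OU}. Put
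$$\zeta_n(\omega)=f_n(q(\omega,\cdot))-\sT f_n(\omega)\in H_\kappa,\qquad\xi_n(\omega)=\zeta_n(\omega)^{\otimes k}\in H_\rho.$$
The sequence $(f_n\circ q)$ is bounded and almost invariant for $\widehat{\alpha}^r\otimes\widehat{\alpha}^0$. So the maps $\zeta_n$ are uniformly bounded, and $\|\zeta_n(\widehat{\alpha}^r_g\omega)-\kappa(g)\zeta_n(\omega)\|\to0$ in measure. The same holds for $\xi_n$ and $\rho$.

For any free ultrafilter $\mathcal U$ on $\N$, the weak$^*$ limit
$$\Phi(u)=\lim_{n\to\mathcal U}\langle\Theta(u)\xi_n(\cdot),\xi_n(\cdot)\rangle$$
therefore defines a positive map $\ell^\infty(\Gamma)\to\rL^\infty(\widehat{\cH})$ which is equivariant for $\widehat{\alpha}^r$. By Theorem \ref{nonamenable}, $\Phi(1)=0$. As $\mathcal U$ is arbitrary, $\int\|\zeta_n\|^{2k}\rd\mu\to0$. We conclude that
$$(1-a^2)\|f_n\|_2^2\leq\|f_n\|_2^2-\|\sT f_n\|_2^2=\int\|\zeta_n\|^2\rd\mu\longrightarrow0.\qedhere$$
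\end{proof}

For the Krieger type, we quote the following results of Marrakchi and Vaes.

\begin{thm}[{\cite[Theorems A and B, and Section 4]{MV}}]\label{type}
Let $\alpha$ be an affine isometric action of a countable group, without fixed point.
\begin{enumerate}[\rm (i)]
\item If there are $g_n\in\Gamma$ with $\pi(g_n)\to0$ weakly and $\sup_n\|c(g_n)\|<+\infty$, then $\widehat{\alpha}^t$ is ergodic of type $\III_1$ for all $t>0$.
\item If $\alpha$ is proper, $0<t<\tdiss(\alpha)$ and $\widehat{\alpha}^t$ is ergodic, then $\widehat{\alpha}^t$ is of type $\III_0$ or $\III_1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{classes}]
By Propositions \ref{betti} and \ref{acyl}, it suffices to prove the conclusions of Theorem \ref{main} for a branching group. Theorems \ref{known} and \ref{threshold} give recurrence below $2\sqrt{2\delta}$ and dissipativity above. Theorem \ref{critical} gives dissipativity at $2\sqrt{2\delta}$, and Theorem \ref{nonamenable} gives nonamenability below. Item (i) is Theorem \ref{strong}.

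For item (ii), suppose that $\pi$ is mixing and that $\alpha$ has no fixed point. If $\alpha$ is not proper, Theorem \ref{type}(i) applies. If $\alpha$ is proper, we apply Theorem \ref{type}(ii) and recall that a strongly ergodic action is never of type $\III_0$.
\end{proof}

\end{document}
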